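\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title{Brownian coagulation on the circle:\\ a short proof of the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Armend\'ariz's law of large numbers for Brownian
particles on the circle that coagulate at a rate proportional to their
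intersection local times. The probabilistic part consists of one It\^o--Tanaka
identity, whose jumps are controlled pathwise, by their sign or by their number.
It yields tightness and the limit equation together. The density bound and
uniqueness are then read off from the equation. The Lipschitz condition on the
coagulation rate is weakened to continuity, and the admissible growth exponent
is raised from $1/2$ to $1$.
\end{abstract}

\section{Introduction}\label{sec1}

Clusters that move at random and stick together on contact form ever larger
aggregates. Smoluchowski \cite{Smol} described this growth by rate equations.
If clusters of mass $m$ have diffusivity $a(m)$ and concentration $n_t(x,m)$,
the equations read
\[
\dot n_t(m)=\tfrac12a(m)\Delta_xn_t(m)
+\frac12\int_0^m\kappa(m',m-m')\,n_t(m')\,n_t(m-m')\,dm'
-n_t(m)\int_0^\infty\kappa(m,m')\,n_t(m')\,dm'.
\]
The two integrals count the mergers that create and that destroy a cluster of
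mass $m$. A general account is given by Aldous \cite{Aldous}.

A basic problem is to derive these equations from a particle system. For the
spatially homogeneous case see \cite{Aldous,Norris99}. Brownian particles in
three or more dimensions were studied by Lang and Nguyen \cite{LN}, Norris
\cite{Norris04}, Hammond and Rezakhanlou \cite{HR1}, and Yaghouti, Rezakhanlou
and Hammond \cite{YRH}. In one dimension particles can interact through their
intersection local times, as in the work of Sznitman \cite{Szn} and Grigorescu
\cite{Gri} and, recently, of Argentieri and \v Zitkovi\'c \cite{AZ}.
Armend\'ariz \cite{A} introduced a coagulation model of this kind on the circle.
She proved that its empirical mass distribution converges to the unique solution
of the mass flow form of Smoluchowski's equation.

The present paper reproves her theorem. As in \cite{A}, we apply the
It\^o--Tanaka formula to a sum over pairs of particles. The proof is shorter for
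three reasons.

First, we never compensate the jumps of this sum. In \cite{A} they are split
into a martingale and a compensator, both involving three particles, and these
are estimated using a Lipschitz condition on the rates and several stopping
times. Here the jumps have a favorable sign in the moment estimate. When local
times are replaced by densities at scale $\eps$, each jump is $O(\eps/N)$, and a
system of $N$ particles has fewer than $N$ jumps.

Second, the replacement gives an approximate equation with bounded drift and
uniformly small error. Tightness follows at once and needs no estimate of its
own.

Third, no pointwise density bound is proved for the particles. One deterministic
lemma, obtained by a concave truncation of the test function, gives both the
density bound for the limit and the moment bound needed for uniqueness. A
weighted $L^1$ estimate then takes the place of the approximating equations,
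Picard iteration and Feynman--Kac formula of \cite{A}.

Several ingredients are known. The pair function with a kink at the origin comes
from \cite{A}, and related devices appear in \cite{HR1,Gri}. The functional in
Lemma~\ref{lem1} is a particle analogue of the one used for moment bounds in
\cite[Theorem~1.1]{HR2}. Masses are also restricted to a compact range before
replacement in \cite{YRH}. The subadditivity of weighted heat kernels, and its
use to bound moments pointwise, are due to Norris \cite{Norris04,Norris14}. The
weighted $L^1$ estimate goes back to Ball and Carr \cite{BC}. It was extended to
diffusion by Hammond and Rezakhanlou \cite[Theorem~1.4]{HR2}, and to measure
solutions with masses bounded away from zero by Li \cite[Theorem~2.5]{Li}. We
prove everything we need from these works. Apart from textbook analysis and
stochastic calculus, we quote only the compactness criterion stated in
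Section~\ref{sec3}.

Section~\ref{sec2} sets up the model and lists the results, which carry the same
numbers as in \cite{A}. Tightness is proved in Section~\ref{sec3}, the limit is
identified in Section~\ref{sec4}, and uniqueness is proved in
Section~\ref{sec5}.

\section{Notation and results}\label{sec2}

Let $\T=\R/\mathbb Z$, let $|x|$ be the distance from $x\in\T$ to $0$, and put
$\X=\T\times(0,\infty)$. The spaces of probability measures and of finite
positive measures on $\T\times\R_+$, with the weak topology, are denoted by
$\mathcal M_1$ and $\mathcal M_f$. If $\mu\in\mathcal M_f$ does not charge
$\{m=0\}$, we call $n=\mu/m$ its \emph{number measure}. If
$n(dx,dm)=n(x,dm)\,dx$, we say that $n$ \emph{has a density} and write
\[
\lla f,n\rra(x)=\int f(m)\,n(x,dm),\qquad
B(F,n)=\int_\T\iint F(x,m,m')\,n(x,dm)\,n(x,dm')\,dx .
\]
For a function $\phi$ on $\X$ we set
$\widetilde\phi(x,m,m')=\phi(x,m+m')-\phi(x,m)-\phi(x,m')$.

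\subsection{The particle model}

There are $N$ particles, with positions $X^i\in\T$ and masses $m^i\ge0$, where
$\sum_im^i=N$. (Our $m^i$ is the $NM^i$ of \cite{A}.) Particles of mass zero
play no role and are omitted from all sums. Between coagulations the $X^i$ are
independent Brownian motions with variance rates $a^i=a(m^i)$. Let $L^{ij}$ be
the semimartingale local time at $0\in\T$ of $Z^{ij}=X^i-X^j$, so that formally
$dL^{ij}=(a^i+a^j)\delta_0(Z^{ij})\,dt$.

Each pair $i<j$ carries an independent standard exponential clock, run in the
time scale $N^{-1}\int\Phi(m^i,m^j)\,dL^{ij}$. When the first clock rings, the
masses of that pair become $m^i+m^j$ and $0$, and the construction restarts.
Given the Brownian paths, the ringing times are independent and have no finite
atoms, so almost surely there are no ties. The two particles are at the same
point when they coagulate. The empirical mass measure and its number measure are
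\[
\mu^N_t=\frac1N\sum_im^i_t\,\delta_{(X^i_t,m^i_t)},\qquad
n^N_t=\frac1N\sum_i\delta_{(X^i_t,m^i_t)} .
\]
Let $Q^N$ be the law of $\mu^N$ on the Skorokhod space $D(\R_+,\mathcal M_1)$.

\subsection{Martingales}

Let $E^{ij}_t$ count the coagulations of the pair $i<j$ up to time $t$. For a
function $F(x,m,m')$ write $F^{ij}_s=F(X^i_s,m^i_s,m^j_s)$, and define
\[
J_t(F)=\frac1N\sum_{i<j}\int_0^tF^{ij}_{s-}\,dE^{ij}_s,\qquad
\Lambda_t(F)=\frac1{N^2}\sum_{i\ne j}\int_0^tF^{ij}_s\,dL^{ij}_s .
\]
If $F$ is symmetric in the masses, then $J(F)$ has compensator
$\frac12\Lambda(\Phi F)$. For $\phi\in C^\infty_c(\X)$, It\^o's formula gives
\begin{equation}\label{ito}
\la\phi,n^N_t\ra=\la\phi,n^N_0\ra+\int_0^t\la\tfrac12a\phi_{xx},n^N_s\ra\,ds
+J_t(\widetilde\phi)+\frac1N\sum_i\int_0^t\phi_x(X^i,m^i)\,dX^i .
\end{equation}
The last term is a martingale with quadratic variation at most
$t\|a\phi_x^2\|_\infty/N$.

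\subsection{Scaling}

With the factor $1/N$ in the rates, a typical particle coagulates at a rate of
order one. There are at most $N-1$ coagulations altogether, and each raises the
second moment $S_t=\la m^2,n^N_t\ra=\la m,\mu^N_t\ra$ by $2m^im^j/N$. Thus, on
every path,
\begin{equation}\label{count}
J_t(1)\le1,\qquad J_t(2mm')=S_t-S_0 .
\end{equation}

\subsection{Assumptions}

The diffusivity $a:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing. The
rate $\Phi\ge0$ is symmetric and continuous on $(0,\infty)^2$, and
\begin{equation}\label{growth}
\Phi(m,m')\le c\,(m^p+m'^p)\qquad\text{for some $c>0$ and $0\le p\le1$.}
\end{equation}
Put $\kappa(m,m')=\Phi(m,m')[a(m)+a(m')]$ and
$\omega(m)=[1+c+a(1)][m^p+a(m)+1]$. We assume that
\begin{equation}\label{subadd}
a^{-1/2}\omega\ \text{ is subadditive.}
\end{equation}
The initial measures $\mu^N_0$ converge in probability to some
$\nu\in\mathcal M_1$, and
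\begin{gather}
\sup_N\E\la m^2+a^2,n^N_0\ra<\infty,\label{init}\\
\nu(dx,dm)\le\nu^*(dm)\,dx\quad\text{for a measure $\nu^*$ with}\quad
\la m+a^2/m,\nu^*\ra<\infty.\label{profile}
\end{gather}
Since $\mu^N_0(m\le\eta)\le\eta$, the limit $\nu$ does not charge $\{m=0\}$, and
we regard $\nu^*$ as a measure on $(0,\infty)$.

\begin{remark}
In \cite{A} it is further assumed that $p\le1/2$, that $\Phi$ is Lipschitz away
from the origin, and that the initial law is exchangeable. Continuity of $a$ is
not listed there, but it is used in passing to the limit, and the theorem is
false without it. For example, take $\Phi=0$, $p=0$, $a=2$ on $(0,1)$ and $a=1$
on $[1,\infty)$. Start with $N-1$ masses $1-1/N$ and one mass $2-1/N$, randomly
labelled, at independent positions with a bounded nonconstant density. All the
other assumptions hold. The limit lives on $\{m=1\}$, but it has diffusivity
$2\ne a(1)$.
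\end{remark}

We record some elementary bounds. By monotonicity,
\begin{equation}\label{ma}
m^qa(m)\le a(m)+a(1)m^q\qquad(q\ge0).
\end{equation}
Hence $m^pa\le\omega$. With $\varpi=c(1+a)\le\omega$, we get from
\eqref{growth}
\begin{equation}\label{kappa}
\kappa(m,m')\le\omega(m)\varpi(m')+\varpi(m)\omega(m')\le2\omega(m)\omega(m').
\end{equation}
Also $\omega\le\omega^2\le\mathrm{const}\cdot(m^2+a^2)$, as one sees by treating
$m\le1$ and $m\ge1$ separately. So $\omega/m$ and $\omega^2/m$ are
$\nu^*$-integrable.

\subsection{Results}

\begin{theorem}\label{th1}
Under \eqref{growth} and \eqref{init}, the sequence $Q^N$ is relatively compact,
and its limit points are carried by continuous paths.
\end{theorem}

From now on all the assumptions above are in force. Let $\mathcal D(\omega)$ be
the set of paths $\mu\in C(\R_+,\mathcal M_f)$ that do not charge $\{m=0\}$,
have densities $\mu_t(dx,dm)=\upsilon_t(x,dm)\,dx$ for all $t$, and satisfy
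\begin{gather}
\sup_{t\ge0}\|\lla\omega/m,\upsilon_t\rra\|_\infty<\infty,\label{D1}\\
\sup_{t\le T}\la m,\mu_t\ra<\infty\qquad\text{for every }T.\label{D2}
\end{gather}

\begin{proposition}\label{prop1}
Every limit point $Q$ of $Q^N$ is carried by $\mathcal D(\omega)$.
\end{proposition}

Let $C^2_b$ be the space of functions $f$ on $\T\times\R_+$ such that $f$, $f_x$
and $f_{xx}$ are bounded and continuous.

\begin{theorem}\label{th2}
For every limit point $Q$, almost every path satisfies the mass flow equation
\begin{multline}\label{flow}
\la f,\mu_t\ra=\la f,\nu\ra+\int_0^t\la\tfrac12af_{xx},\mu_s\ra\,ds\\
+\int_0^t\!\int_\T\iint\frac{f(x,m+m')-f(x,m)}{m'}\,\kappa(m,m')\,
\upsilon_s(x,dm)\,\upsilon_s(x,dm')\,dx\,ds
\end{multline}
for all $f\in C^2_b$ and $t\ge0$.
\end{theorem}

The next statement is a special case of Theorem~\ref{th3} in Section~\ref{sec5}.

\begin{corollary}\label{cor1}
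On each interval $[0,T]$, equation \eqref{flow} has at most one solution in
$\mathcal D(\omega)$.
\end{corollary}

These four statements say that $Q^N$ is relatively compact and has a single,
deterministic, limit point. This is the law of large numbers of \cite{A}.

\begin{main}
Equation \eqref{flow} has exactly one solution $\mu\in\mathcal D(\omega)$. It
takes values in $\mathcal M_1$, and $Q^N$ converges weakly to $\delta_\mu$.
\end{main}

\section{Existence of a weak limit}\label{sec3}

We may assume that, for some constant $K$,
\begin{equation}\label{K}
\la m^2+a^2,n^N_0\ra\le K\qquad\text{almost surely, for all $N$.}
\end{equation}
Indeed, by \eqref{init} this event has probability at least $1-C/K$, with $C$
independent of $N$ and $K$. For $K>C$, conditioning on it preserves the
assumptions and gives laws $Q^{N,K}$ with $Q^N\ge(1-C/K)Q^{N,K}$. This
inequality passes to weak limits. So tightness, and almost sure properties of
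limit points, carry over from $Q^{N,K}$ to $Q^N$ as $K\to\infty$.

Fix $T>0$. In this section and the next, $\Gamma$ is a constant that may change
from line to line. It depends on $a,\Phi,c,K,T$ and on any arguments shown, but
never on $N$ or $\eps$. For $0<\eps\le1/2$ define
\[
V_\eps(x)=\frac1\eps\Bigl(1-\frac{|x|}\eps\Bigr)_+,\qquad
B_\eps(F,n)=\iint F(x,m,m')\,V_\eps(x-y)\,n(dx,dm)\,n(dy,dm').
\]
For integers $R\ge1$ choose continuous functions $\chi_R$ with
$1_{[1/R,R]}\le\chi_R\le1_{[1/(2R),2R]}$, and put
$\bar\chi_R(m,m')=\chi_R(m)\chi_R(m')$. We need two estimates, which are proved
after the theorem.

\begin{lemma}\label{lem1}
We have $\E S_T\le\Gamma$ and
\[
\E\int_0^TB_\eps(\bar\chi_R,n^N_s)\,ds\le\Gamma(R)+\frac T{N\eps}.
\]
\end{lemma}

\begin{lemma}\label{lem2}
Let $F$ be compactly supported in $\T\times(0,\infty)^2$ and symmetric in the
masses, with $F,F_x,F_{xx}$ continuous. Then
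\[
\limsup_{N\to\infty}\E\sup_{t\le T}
\Bigl|J_t(F)-\frac12\int_0^tB_\eps(\kappa F,n^N_s)\,ds\Bigr|\le\Gamma(F)\,\eps .
\]
\end{lemma}

We use the following criterion \cite[Chapter~3, Corollary~7.4 and
Theorem~10.2]{EK}. Consider c\`adl\`ag processes in a complete separable metric
space. Suppose that for all $T,\eta>0$ there are a compact set and a $\gamma>0$
such that, for large $N$ and with probability at least $1-\eta$, the $N$th
process stays in that set during $[0,T]$ and oscillates by at most $\eta$ on
each subinterval of length $\gamma$. Then the laws are relatively compact, and
their limit points are carried by continuous paths.

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\phi\in C_c^\infty(\X)$. Then
$|\widetilde\phi|\le\Gamma(\phi)(m\wedge m')$, and $m\wedge m'\le(1+mm')/R$
whenever one of the masses lies outside $[1/R,R]$. By \eqref{count},
\[
\sup_{t\le T}|J_t(\widetilde\phi)-J_t(\widetilde\phi\bar\chi_R)|
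\le\Gamma(\phi)\,(1+S_T)/R .
\]
For a path $\mu$ with number measures $n_t$, set
\[
\Upsilon^{R,\eps}_t(\mu)=\la\phi,n_t\ra-\la\phi,n_0\ra
-\int_0^t\Bigl[\la\tfrac12a\phi_{xx},n_s\ra
+\tfrac12B_\eps(\kappa\widetilde\phi\bar\chi_R,n_s)\Bigr]ds .
\]
Formula \eqref{ito}, Doob's inequality and the two lemmas give the approximate
equation
\begin{equation}\label{approx}
\limsup_{N\to\infty}\E\sup_{t\le T}|\Upsilon^{R,\eps}_t(\mu^N)|
\le\frac{\Gamma(\phi)}R+\Gamma(\phi,R)\,\eps .
\end{equation}
For fixed $\phi,R,\eps$, the integrand in $\Upsilon^{R,\eps}(\mu^N)$ is bounded
by a constant. The right side of \eqref{approx} can be made arbitrarily small,
so
\begin{equation}\label{modulus}
\lim_{\gamma\to0}\limsup_{N\to\infty}\E\sup_{s,t\le T,\ |t-s|\le\gamma}
|\la\phi/m,\mu^N_t-\mu^N_s\ra|=0 .
\end{equation}

For $t\le T$ we have $\la m+1/m,\mu^N_t\ra\le S_T+1$. By Lemma~\ref{lem1}, with
probability at least $1-\Gamma/b$ the process stays in the compact set
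$\{\mu\in\mathcal M_1:\la m+1/m,\mu\ra\le b\}$, where $1/0=\infty$. Countably
many of the continuous maps $\mu\mapsto\la\phi/m,\mu\ra$ separate the points of
this set, and hence generate its uniform structure. So \eqref{modulus} gives the
oscillation condition, and the criterion applies.
\end{proof}

Both lemmas come from one identity. Let
$u(x)=\frac\eps3\bigl[1-(1-|x|/\eps)_+^3\bigr]$. Then
\[
u(0)=0,\qquad 0\le u\le\eps,\qquad |u'|\le\eps V_\eps\le1,\qquad
\tfrac12u''=\delta_0-V_\eps .
\]
The It\^o--Tanaka formula \cite[Chapter~VI, \S1]{RY} therefore reads
\[
du(Z^{ij})=u'(Z^{ij})\,dZ^{ij}+dL^{ij}-(a^i+a^j)V_\eps(Z^{ij})\,dt .
\]
For a function $H(x,m,m')$ of class $C^2$ in $x$, define
\[
G_t=\frac1{N^2}\sum_{i\ne j}H^{ij}_t\,u(Z^{ij}_t),\qquad
D_t(H)=\frac1{N^2}\sum_{i\ne j}H^{ij}_t\,(a^i_t+a^j_t)\,V_\eps(Z^{ij}_t).
\]
The product rule, applied between coagulations, gives
\begin{equation}\label{tanaka}
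\Lambda_t(H)-\int_0^tD_s(H)\,ds
=G_t-G_0-\sum_{s\le t}(G_s-G_{s-})-W_t-A_t,
\end{equation}
where
\begin{align*}
W_t&=\frac1{N^2}\sum_{i\ne j}\int_0^t
\bigl[H^{ij}_x\,u(Z^{ij})\,dX^i+H^{ij}u'(Z^{ij})\,dZ^{ij}\bigr],\\
A_t&=\frac1{N^2}\sum_{i\ne j}\int_0^t
a^i\bigl[\tfrac12H^{ij}_{xx}\,u(Z^{ij})+H^{ij}_x\,u'(Z^{ij})\bigr]ds .
\end{align*}
By \eqref{K}, masses and diffusivities are bounded for fixed $N$. So for the
functions $H$ used below all terms are integrable and $W$ is a martingale.

\begin{proof}[Proof of Lemma~\ref{lem1}]
Take $H=m(1+m)m'$, for which $A=0$. Since $u(0)=0$,
\[
G=\iint u(x-y)\,\alpha(dx)\,\beta(dy),\qquad
\alpha=\frac1N\sum_im^i(1+m^i)\,\delta_{X^i},\qquad
\beta=\frac1N\sum_jm^j\,\delta_{X^j}.
\]
Coagulating particles are at the same point, so a coagulation increases $\alpha$
and leaves $\beta$ unchanged. Thus \emph{the jumps of $G$ are nonnegative}. Also
$0\le G\le\eps(1+S)$.

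The quantity $\la a,n^N_s\ra$ is nonincreasing in $s$, hence at most $1+K$.
With \eqref{ma} this gives
\[
D_s(H)\le\eps^{-1}\bigl[\la m(1+m)a,n^N_s\ra+(1+S_s)\la ma,n^N_s\ra\bigr]
\le\Gamma\eps^{-1}(1+S_s).
\]
Taking expectations in \eqref{tanaka}, we obtain
\begin{equation}\label{LH}
\E\Lambda_t(H)\le\eps(1+\E S_t)+\Gamma\eps^{-1}\int_0^t(1+\E S_s)\,ds .
\end{equation}
On the other hand, $\Phi\le c(2+m+m')$, so \eqref{count} and symmetry give
\[
\E S_t=\E S_0+\E\Lambda_t(mm'\Phi)\le K+2c\,\E\Lambda_t(H).
\]
Insert \eqref{LH} with $\eps=1/(4c+2)$. As $S\le N$, we may absorb the term in
$\E S_t$ and apply Gronwall's lemma. This gives $\E S_T\le\Gamma$, and then
$\E\Lambda_T(mm')\le\E\Lambda_T(H)\le\Gamma$.

Now apply \eqref{tanaka} with $H=mm'$ and arbitrary $\eps$. This time $G$ has no
jumps and $0\le G\le\eps$. Therefore
\[
\E\int_0^TD_s(mm')\,ds\le\E\Lambda_T(mm')+\eps\le\Gamma .
\]
The second claim follows, because $\bar\chi_R\le\Gamma(R)\,mm'[a(m)+a(m')]$ and
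the diagonal contributes at most $1/(N\eps)$ to $B_\eps(\bar\chi_R,n^N_s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Take $H=\Phi F$. The martingale $J(F)-\frac12\Lambda(H)$ has quadratic variation
$J(F^2)/N\le\|F\|_\infty^2/N$, so it is negligible. The quantities $D_s(H)$ and
$B_\eps(\kappa F,n^N_s)$ differ only by the diagonal terms, which total at most
$\Gamma(F)/(N\eps)$. It remains to bound the right side of \eqref{tanaka}.

Clearly $|G|\le\eps\|H\|_\infty$. A coagulation alters at most $4N$ terms of
$G$, each by at most $2\eps\|H\|_\infty/N^2$. There are fewer than $N$
coagulations, so on every path
\[
\sum_{s\le T}|G_s-G_{s-}|\le8\eps\|H\|_\infty .
\]
The coefficient of each $dX^i$ in $W$ is at most $\Gamma(F)/N$, and it vanishes
unless $m^i$ lies in a fixed compact subset of $(0,\infty)$. Hence
$\E\sup_{t\le T}W_t^2\le\Gamma(F)/N$. Finally, choose $R$ such that
$\bar\chi_R=1$ on the support of $F$. Since $u\le\eps$ and
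$|u'|\le\eps V_\eps$,
\[
\sup_{t\le T}|A_t|\le\Gamma(F)\,\eps
\Bigl(1+\int_0^TB_\eps(\bar\chi_R,n^N_s)\,ds\Bigr),
\]
and Lemma~\ref{lem1} completes the proof.
\end{proof}

\section{The hydrodynamic equation}\label{sec4}

It is convenient to work with number measures. Let
$\mu\in C([0,T],\mathcal M_f)$ start from $\nu$ and not charge $\{m=0\}$. We
call it a \emph{weak solution} if $n_s$ has a density for almost every $s$, if
$\int_0^TB(\kappa,n_s)\,ds<\infty$, and if
\begin{equation}\label{weak}
\la\phi,n_t\ra=\la\phi,n_0\ra+\int_0^t\Bigl[\la\tfrac12a\phi_{xx},n_s\ra
+\tfrac12B(\kappa\widetilde\phi,n_s)\Bigr]ds
\end{equation}
for all $\phi\in C_c^\infty(\X)$ and $t\le T$. By the symmetry of $\kappa$,
equation \eqref{weak} for $\phi=mf$ is the same as \eqref{flow} for $f$.

\begin{lemma}\label{lem3}
Every limit point $Q$ is carried by weak solutions that satisfy \eqref{D2}.
\end{lemma}

\begin{proof}
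For each $b$, the functional $\sup_{t\le T}\la(m+1/m)\wedge b,\mu_t\ra$ is
bounded, and it is continuous at continuous paths. By Lemma~\ref{lem1} its
$Q$-expectation is at most $\Gamma$. Letting $b\to\infty$ gives \eqref{D2} and
shows that $\{m=0\}$ is never charged. Clearly $\mu_0=\nu$.

Since $a$ and $\Phi$ are continuous, the three functionals below are also
bounded and continuous at continuous paths. So Lemma~\ref{lem1},
Lemma~\ref{lem2} with $F=\bar\chi_R$ and $J_T(F)\le1$, and \eqref{approx} give,
in turn,
\begin{align}
\E^Q\int_0^TB_\eps(\bar\chi_R,n_s)\,ds&\le\Gamma(R),\label{q1}\\
\E^Q\int_0^TB_\eps(\kappa\bar\chi_R,n_s)\,ds&\le2+\Gamma(R)\,\eps,\label{q2}\\
\E^Q\sup_{t\le T}|\Upsilon^{R,\eps}_t(\mu)|
&\le\Gamma(\phi)/R+\Gamma(\phi,R)\,\eps.\label{q3}
\end{align}

Let $\rho_s(dx)=\int\chi_R(m)\,n_s(dx,dm)$. In Fourier series,
\[
B_\eps(\bar\chi_R,n_s)=\sum_{l\in\mathbb Z}
\Bigl(\frac{\sin\pi l\eps}{\pi l\eps}\Bigr)^2|\hat\rho_s(l)|^2 .
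\]
By \eqref{q1} and Fatou's lemma, $\int_0^T\|\rho_s\|_2^2\,ds<\infty$ almost
surely. This holds for every $R$, so $n_s$ has a density for almost every $s$.

If $\rho_s\in L^2$ and $F$ is continuous, then
\begin{equation}\label{conv}
B_\eps(F\bar\chi_R,n_s)\to B(F\bar\chi_R,n_s)\qquad(\eps\to0),
\end{equation}
and both sides are bounded by $\|\rho_s\|_2^2$ times the supremum of $|F|$ on
the support of $\bar\chi_R$. The bound is Young's inequality. The convergence
holds for products $F=f(x,m)g(m')$, because $V_\eps$ is an approximate identity
in $L^2$. It then holds for all $F$, by the bound and the Stone--Weierstrass
theorem.

Now let $\eps\to0$ and then $R\to\infty$. Fatou's lemma turns \eqref{q2} into
$\E^Q\int_0^TB(\kappa,n_s)\,ds\le2$. By \eqref{conv} and dominated convergence,
$\Upsilon^{R,\eps}_t$ tends almost surely to the difference of the two sides of
\eqref{weak}. By \eqref{q3} and Fatou's lemma, this difference vanishes for all
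$t\le T$, almost surely. It is enough to consider countably many $\phi$, so the
lemma follows.
\end{proof}

The rest of the paper is deterministic. We shall use time-dependent test
functions. Let $\phi_s(x,m)$ be Borel, zero for $m$ outside a compact interval
$I\subset(0,\infty)$, and smooth in $(s,x)\in[0,t]\times\T$, with each
derivative bounded uniformly in $m$. Then a weak solution satisfies
\begin{equation}\label{weakt}
\la\phi_t,n_t\ra=\la\phi_0,n_0\ra+\int_0^t
\Bigl[\la(\partial_s+\tfrac12a\partial_x^2)\phi_s,n_s\ra
+\tfrac12B(\kappa\widetilde\phi_s,n_s)\Bigr]ds .
\end{equation}
To see this, fix $\psi\in C^\infty(\T)$. Equation \eqref{weak} for the functions
$\psi(x)g(m)$ is an identity between Radon measures in $m$, so it extends to
bounded Borel $g$ supported in $I$. Integration by parts in time gives
\eqref{weakt} for products $\alpha(s)\psi(x)g(m)$. Sums of such products
approximate $\phi$, $\partial_s\phi$ and $\partial_x^2\phi$ uniformly: take
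Bernstein polynomials in $s$ and Fej\'er sums in $x$.

Let $P_t=\exp(\frac12ta(m)\partial_x^2)$. It acts in $x$, with $m$ as a
parameter, and it acts on measures by duality. The next lemma uses only that $a$
is positive and nonincreasing, that $\kappa\ge0$ is symmetric, and that
$\nu\le\nu^*\,dx$.

\begin{lemma}\label{lem4}
Let $\mu$ be a weak solution. Let $v,g\ge0$ be Borel functions on $(0,\infty)$,
with $g$ bounded, $v$ locally bounded and $a^{-1/2}v$ subadditive. For
$0\le\psi\in C^\infty(\T)$ and $\tau\le T$, put $h_s=vP_{\tau-s}\psi$. Then for
$t\le\tau$,
\begin{equation}\label{apriori}
\la gh_t,n_t\ra\le\la gh_0,n_0\ra
+\int_0^tB\bigl(\kappa\,h_s(x,m)\,[g(m+m')-g(m)]_+,\,n_s\bigr)\,ds .
\end{equation}
In particular, taking $g=1$,
\begin{equation}\label{sup}
\la vP_{\tau-t}\psi,n_t\ra\le\la v/m,\nu^*\ra\,\|\psi\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
a(m)^{1/2}P_t\psi(x,m)=(2\pi t)^{-1/2}\int_\R e^{-z^2/(2ta(m))}\psi(x+z)\,dz
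\]
is nonincreasing in $m$, and this remains true at $t=0$. A nonnegative
subadditive function stays subadditive when multiplied by a nonnegative
nonincreasing one. Hence $h_s$ is subadditive in $m$. It also satisfies
$(\partial_s+\frac12a\partial_x^2)h_s=0$.

Put $\theta=jh/(j+h)$ with $j>0$. The map $h\mapsto jh/(j+h)$ is increasing,
concave and zero at the origin. So $\theta$ is bounded, subadditive in $m$, and
satisfies $(\partial_s+\frac12a\partial_x^2)\theta\le0$. Apply \eqref{weakt} to
$\phi=1_Ig\theta$, discard this nonpositive term, and let
$I\uparrow(0,\infty)$. The coagulation term converges because $g\theta$ is
bounded and $\int_0^TB(\kappa,n_s)\,ds<\infty$. We get
\[
\la g\theta_t,n_t\ra\le\la g\theta_0,n_0\ra
+\frac12\int_0^tB(\kappa\,\widetilde{g\theta_s},n_s)\,ds .
\]
By subadditivity,
\[
\widetilde{g\theta}\le\theta(m)[g(m+m')-g(m)]+\theta(m')[g(m+m')-g(m')].
\]
The two terms contribute equally. Bound $\theta$ by $h$ on the right and let
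$j\to\infty$ on the left to obtain \eqref{apriori}. For \eqref{sup}, use
$n_0\le m^{-1}\nu^*(dm)\,dx$ and $\int_\T P_\tau\psi\,dx=\|\psi\|_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
By Lemma~\ref{lem3} and \eqref{subadd}, we may apply \eqref{sup} with $v=\omega$
and $\tau=t$. This gives
$\la\omega\psi,n_t\ra\le\la\omega/m,\nu^*\ra\|\psi\|_1$ for every $t\le T$ and
every smooth $\psi\ge0$. Since $\omega>0$, each $n_t$ has a density, and
$\|\lla\omega,n_t\rra\|_\infty\le\la\omega/m,\nu^*\ra$. The bound does not
depend on $T$, so \eqref{D1} holds. Condition \eqref{D2} is part of
Lemma~\ref{lem3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Lemma~\ref{lem3} gives \eqref{flow} for $f\in C^\infty_c(\X)$. Any $f\in C^2_b$
is a bounded pointwise limit on $\X$ of such functions, together with $f_{xx}$.
To pass to the limit by dominated convergence, note that by \eqref{kappa}
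\[
\la a,\mu_s\ra\le\la m\omega,n_s\ra,\qquad
B(m\kappa,n_s)\le2\la m\omega,n_s\ra\,\|\lla\omega,n_s\rra\|_\infty .
\]
Since $m\omega\le\Gamma(\omega+m^2)$, both are bounded on $[0,T]$ by \eqref{D1}
and \eqref{D2}.
\end{proof}

\section{Uniqueness of the solution}\label{sec5}

We treat the wider family of equations considered in \cite[Section~5]{A}. Let
$a$ be positive and nonincreasing, and let $\kappa\ge0$ be symmetric and Borel.
Let $\omega>0$ and $\varpi\ge0$ be locally bounded Borel functions on
$(0,\infty)$ such that $\varpi/\omega$ is bounded, $a^{-1/2}\omega$ and
$a^{-1/2}\omega\varpi$ are subadditive, and
\begin{gather}
\kappa(m,m')\le\omega(m)\varpi(m')+\varpi(m)\omega(m'),\label{u1}\\
\nu\le\nu^*(dm)\,dx,\qquad\la\omega^2/m,\nu^*\ra<\infty.\label{u2}
\end{gather}
It follows that $\omega=a^{1/2}\cdot a^{-1/2}\omega$ is subadditive and that
$\kappa(m,m')\le\Gamma\omega(m)\omega(m')$. In this section $\Gamma$ may depend
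on the data and on the solutions.

Let $\mathcal B(\omega)$ be the set of paths in $C([0,T],\mathcal M_f)$ that do
not charge $\{m=0\}$ and whose number measures have densities with
$\sup_{t\le T}\|\lla\omega,n_t\rra\|_\infty<\infty$. The class in \cite{A} also
imposes \eqref{D2}, which we shall not need.

\begin{theorem}\label{th3}
At most one path in $\mathcal B(\omega)$ starts from $\nu$ and satisfies
\eqref{flow} for all $f\in C_c^\infty(\X)$ and $t\le T$.
\end{theorem}

Corollary~\ref{cor1} is the case $\varpi=c(1+a)$. Indeed, \eqref{u1} and
\eqref{u2} were checked in Section~\ref{sec2}, and $a^{-1/2}\omega\varpi$ is
subadditive because $\varpi$ is nonincreasing.

For a path as in Theorem~\ref{th3}, $B(\kappa,n_s)$ is bounded. So the path is a
weak solution and Lemma~\ref{lem4} applies to it.

\begin{lemma}\label{lem5}
Every such path satisfies
$\sup_{t\le T}\|\lla\omega^2,n_t\rra\|_\infty<\infty$.
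\end{lemma}

\begin{proof}
Put $\Gamma_0=\la(\omega^2+\omega\varpi)/m,\nu^*\ra<\infty$. Let $\psi\ge0$ be
smooth with $\|\psi\|_1=1$, and let $s\le\tau\le T$. By \eqref{sup} with
$v=\omega\varpi$,
\begin{equation}\label{first}
\la\omega\varpi P_{\tau-s}\psi,n_s\ra\le\Gamma_0,\qquad
\|\lla\omega\varpi,n_s\rra\|_\infty\le\Gamma_0 .
\end{equation}
For $k>0$ let $g=\omega\wedge k$, which is subadditive. The increment
$g(m+m')-g(m)$ is at most $g(m')$, and it can be positive only if
$\omega(m)=g(m)$. With \eqref{u1}, this gives
\[
\kappa\,\omega(m)[g(m+m')-g(m)]_+\le\kappa\,g(m)g(m')
\le(g\omega)(m)\,(\omega\varpi)(m')+(\omega\varpi)(m)\,(g\omega)(m').
\]
The functions $Y(t)=\la g\omega P_{\tau-t}\psi,n_t\ra$ and
$U(t)=\|\lla g\omega,n_t\rra\|_\infty$ are bounded, since $g\le k$. By
\eqref{apriori} with $v=\omega$, and by \eqref{first},
\[
Y(t)\le\Gamma_0+\Gamma_0\int_0^t[Y(s)+U(s)]\,ds\qquad(t\le\tau).
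\]
Gronwall's lemma gives
$Y(\tau)\le\Gamma_0e^{\Gamma_0T}\bigl(1+\int_0^\tau U(s)\,ds\bigr)$. The
supremum of $Y(\tau)$ over $\psi$ is $U(\tau)$. A second use of Gronwall's lemma
bounds $U$ on $[0,T]$ independently of $k$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $n$ and $\bar n$ be the number measures of two solutions, and put
$\delta=n-\bar n$ and $\sigma=(n+\bar n)/2$. Since
$n\otimes n-\bar n\otimes\bar n=\delta\otimes\sigma+\sigma\otimes\delta$,
\[
\tfrac12B(\kappa\widetilde\phi,n_s)-\tfrac12B(\kappa\widetilde\phi,\bar n_s)
=\la\phi,\Theta_s-r_s\delta_s\ra ,
\]
where $r_s(x,m)=\int\kappa(m,m')\,\sigma_s(x,dm')$ and $\Theta_s$ is the signed
measure given by
\[
\la\phi,\Theta_s\ra=\int_\T\iint[\phi(x,m+m')-\phi(x,m')]\,\kappa(m,m')\,
\delta_s(x,dm)\,\sigma_s(x,dm')\,dx .
\]

Fix a compact interval $I\subset(0,\infty)$. As $r_s\le\Gamma\omega$, there is a
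constant $\lambda$ with $r_s\le\lambda$ almost everywhere in $x$, for $m\in I$.
Apply \eqref{weakt} to $\phi_s=e^{\lambda s}P_{t-s}\varphi$, where
$\varphi=\psi(x)g(m)$ and $g$ is supported in $I$. Subtracting the two equations
shows that, as measures on $\T\times I$,
\[
\delta_t=\int_0^te^{-\lambda(t-s)}
P_{t-s}\bigl[(\lambda-r_s)\delta_s+\Theta_s\bigr]\,ds .
\]
Write $\omega_I=\omega1_I$, $y(t)=\la\omega_I,|\delta_t|\ra$ and
$b(t)=\la\omega_I,|\Theta_t|-r_t|\delta_t|\ra$. The operator $P_t$ is a
contraction for the norm $\la\omega_I,|\cdot|\ra$, and $\lambda-r_s\ge0$. Hence
\[
y(t)\le z(t):=\int_0^te^{-\lambda(t-s)}[\lambda y(s)+b(s)]\,ds .
\]
Now $z'=\lambda(y-z)+b\le b$ almost everywhere, so $y(t)\le\int_0^tb(s)\,ds$.
By the definitions of $\Theta$ and $r$,
\[
\la\omega_I,|\delta_t|\ra\le\int_0^t\!\int_\T\iint
[\omega_I(m+m')+\omega_I(m')-\omega_I(m)]\,\kappa(m,m')\,
|\delta_s|(x,dm)\,\sigma_s(x,dm')\,dx\,ds .
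\]
Let $I\uparrow(0,\infty)$. Dominated convergence applies by Lemma~\ref{lem5},
because $|\delta|\le2\sigma$ and the integrand is at most
$\Gamma[\omega(m)+\omega(m')]\omega(m)\omega(m')$ in absolute value. In the
limit the bracket is at most $2\omega(m')$, by subadditivity. Therefore
\[
\la\omega,|\delta_t|\ra\le\Gamma\int_0^t
\|\lla\omega^2,\sigma_s\rra\|_\infty\,\la\omega,|\delta_s|\ra\,ds .
\]
The function $\la\omega,|\delta_t|\ra$ is bounded, so it vanishes by
Lemma~\ref{lem5} and Gronwall's lemma. Since $\omega>0$, we conclude that
$n=\bar n$.
\end{proof}

\end{document}
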